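\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algorithm}{Algorithm}[section]
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Every Experimental Design Is Contained in a \\ Coin-Flip Experiment of Twice the Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much can be gained by using covariates when treatment is assigned rather than when the data are analyzed. By a ``design'' we mean any rule that assigns units in turn, using the covariates of the entire sample, the outcomes of earlier units and external randomization. Matched pairs, rerandomization, optimal balancing and designs based on a pilot are all examples. We show that every design can be carried out after the fact. If treatment was assigned by independent fair coin flips, then the analyst can select a subsample that contains each unit independently with probability one half and whose assignments have \emph{exactly} the distribution prescribed by the design. The result holds in finite samples and places no restriction on covariates or outcomes. It implies that, for every model, parameter and bounded loss, no design with $n$ units does better than coin flips with $(2+o(1))n$ units. The factor of two cannot be improved, even for estimating the average treatment effect with matched pairs. The reverse comparison fails: matched pairs can require polynomially more units than coin flips. Finally, we give linear covariate adjustments that are simple to compute. For bounded outcomes, one of them is exactly unbiased and, to first order, at least as precise as the best of $e^{o(n)}$ matched pairs experiments of half the size. The matching variables may therefore be chosen after the outcomes are observed.
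\end{abstract}

\section{Introduction}

This paper studies the value of experimental design. A researcher can use baseline covariates at two stages. At the design stage, she can match, stratify or rerandomize on them. At the analysis stage, she can adjust for them. \cite{BJRSZ} show how to adjust optimally once the pairs of a ``matched pairs'' design have been formed, and they close by asking how the matching variables should be chosen. That choice is difficult because it precedes the outcomes and appears to be irreversible. We ask the underlying question: how much of what a design achieves could have been achieved afterwards, had treatment simply been assigned by coin flips?

The known answers apply to particular problems. For a fixed distribution and a regular parameter, design offers no first-order advantage at given treatment probabilities. The bound of \cite{Hahn} governs a broad class of designs \citep{Armstrong,BLST,LSL}, and nonparametric adjustment attains it. This reasoning requires a sample large enough for the outcome regression to be learned. With many covariates, \cite{Cytrynbaum} shows that the bound can be out of reach of the unadjusted estimator under every design, and that different designs then perform very differently. The efficiency bound does not say how far design can outperform adjustment in such cases.

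Our main result answers the question for all statistical problems at once. Suppose $N$ units were assigned by independent fair coin flips, and fix any design. We construct a subsample $S$ with two properties. First, $S$ contains each unit independently with probability one half, whatever the covariates and potential outcomes. Second, given $S$, the assignments in $S$ are distributed exactly as if the design had been run on $S$. The coin-flip experiment therefore contains a matched pairs experiment for every choice of matching variables, as well as a rerandomized experiment, a two-wave experiment, and so on. Every estimator, test and confidence interval for these designs can be applied with its exact finite-sample distribution. In the language of \cite{Blackwell}, coin flips are at least as informative as any design on a random half of the sample. In particular, no design improves a polynomial minimax rate of convergence.

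We then show that the factor of two is the right one. No assignment mechanism guarantees a smaller factor, and coin flips are the only mechanism for which the construction retains half of the units. The factor is needed even when the design is matched pairs, the parameter is the average treatment effect and the loss is squared error. The comparison is also one-sided. There are models in which matched pairs with nearly $n^{4/3}$ units estimate the average treatment effect much less precisely than coin flips with $n$ units.

Our construction takes exponential time for a general design, and this is unavoidable if the design is a black box. We therefore also study linear adjustments. For every design that ignores outcomes and treats each unit with probability one half, a leave-one-out adjustment obtained from a semidefinite program reproduces the balance that the design achieves on half of the sample. For matched pairs the adjustment is explicit: subtract from each outcome the average outcome of the unit's partners over random half-samples. The matching variables in this adjustment can be selected from the data, with a remainder that is negligible when the number of candidates is $e^{o(N)}$.

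The closest antecedent of our main result is the ``replay'' method for evaluating bandit algorithms \citep{LCLW,DELL}. It passes through a randomized experiment once and keeps a unit when its recorded assignment agrees with the algorithm's. Replay requires that the algorithm not see the covariates of later units. It therefore excludes optimal matching, rerandomization \citep{MR} and balancing designs such as those of \cite{Kallus} and \cite{HSSZ}. Our construction removes this requirement at no additional cost in sample size. \cite{SH} study the related problem of emulating pool-based algorithms when selection must be made online. Our argument is close in spirit to the one-coordinate-at-a-time proof of the inequality of \cite{BK}, and the recursion resembles those used for unique sink orientations of the cube \citep{SW}. We use neither result. For a fixed set of discrete strata, \cite{MSY} show that post-stratification is nearly as precise as stratification. \cite{Bai}, \cite{TM} and \cite{ZMX} use a first wave of outcomes to decide how to balance a second wave. Our results show that such designs can be reproduced from a single wave.

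The rest of the paper proceeds as follows. Section \ref{sec:setup} introduces the notation and the class of designs. Section \ref{sec:main} gives the construction and its consequences for risk. Section \ref{sec:sharp} shows that the factor of two is optimal. Section \ref{sec:linear} develops the linear adjustments and applies them to the choice of matching variables. All proofs are in the Appendix.

\section{Setup and Notation} \label{sec:setup}

There are $N$ units and a finite set of treatments $\mathcal D$. Unless stated otherwise, $\mathcal D=\{0,1\}$. Unit $i$ has baseline covariates $X_i$, which take values in an arbitrary measurable space, and potential outcomes $Y_i(d)$ for $d\in\mathcal D$. It receives treatment $D_i$, and we observe $Y_i=Y_i(D_i)$. Write $U_i=(X_i,(Y_i(d))_{d\in\mathcal D})$ and $U^{(N)}=(U_1,\ldots,U_N)$, and similarly for other variables. Most of our results hold conditionally on $U^{(N)}$. When the $U_i$ are i.i.d., we denote their distribution by $Q$ and the average treatment effect by $\Delta(Q)=E[Y_i(1)-Y_i(0)]$.

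A \emph{design} $p$ specifies, for each sample size $m$ and each position $j\le m$, a probability distribution on $\mathcal D$,
\begin{equation} \label{eq:design}
p_{m,j}\big(\,\cdot\mid x_1,\ldots,x_m;\ (d_1,y_1),\ldots,(d_{j-1},y_{j-1})\big)~,
\end{equation}
from which the treatment of the $j$th unit is drawn. This distribution may be any measurable function of the covariates of all $m$ units and of the treatments and outcomes of the earlier ones. We call the design \emph{static} if it does not depend on outcomes. Every joint distribution of treatments given covariates can be factored in this way. A design may also use a random seed that is later reported to the analyst. In that case, we draw the seed first and condition on it throughout.

For $A\subseteq\{1,\ldots,N\}$ and $i\in A$, let $p_i(d\mid A)$ be the probability \eqref{eq:design} that unit $i$ receives $d$ when the design is run on the units of $A$ in increasing order of their indices. It is a function of $(X_l)_{l\in A}$ and $(D_l,Y_l)_{l\in A,\,l<i}$. Given $U^{(N)}$, running the design on $A$ produces the assignment $d_A=(d_i)_{i\in A}$ with probability
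\begin{equation} \label{eq:PA}
P_A(d_A)=\prod_{i\in A}p_i(d_i\mid A)~,
\end{equation}
where each factor is evaluated at $D_l=d_l$ and $Y_l=Y_l(d_l)$.

The design $p$ is the one that the analyst wishes had been used. We next describe the experiment that actually took place.

\begin{assumption} \label{ass:actual}
For $1\le i\le N$ and $d\in\mathcal D$,
\[ P\{D_i=d\mid U^{(N)},D_1,\ldots,D_{i-1}\}=e_i(d)~, \]
where $e_i(d)$ is a known function of $X^{(N)}$ and $(D_l,Y_l)_{l<i}$.
\end{assumption}

\begin{assumption} \label{ass:overlap}
The constant $q\in(0,1)$ satisfies $q\,p_{m,j}(d\mid\cdot)\le e_i(d)$ for all $i$, $m$, $j$ and $d$ and all values of the arguments.
\end{assumption}

\noindent Assumption \ref{ass:overlap} holds for every design $p$ as soon as $e_i(d)\ge q$ for all $i$ and $d$. The leading case is \emph{coin flips}, for which $e_i(0)=e_i(1)=q=1/2$. With more treatments and uniform assignment, we may take $q=1/|\mathcal D|$.

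\begin{remark} \label{rem:class}
The class \eqref{eq:design} is the one considered by \cite{Armstrong}. Its only restriction is that the order in which outcomes become available is fixed in advance. This is no restriction for static designs. It permits a pilot made up of the first units or of randomly chosen ones, but not a pilot whose membership is optimized using the covariates of the whole sample.
\end{remark}

\begin{remark} \label{rem:naive}
To see the difficulty, suppose we match all $N$ units, draw an assignment from the matched pairs design, and discard the units whose coin flips disagree with it. About half of the survivors have lost their partners, so the result is not a matched pairs experiment. If we match the survivors again, the design prescribes a new assignment, with which their coin flips again disagree. We need a subsample that agrees with the design run on \emph{that same subsample}, and we must choose it without distorting its distribution.
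\end{remark}

\section{Main Results} \label{sec:main}

We select the subsample by a recursion. For $0\le k\le N$ and $T\subseteq\{k+1,\ldots,N\}$, it defines a set $S_k(T)\subseteq\{1,\ldots,k\}$. This set consists of the units we would keep among the first $k$ if the later units we kept were exactly those in $T$.

\begin{algorithm} \label{algo:main}
Draw $V_1,\ldots,V_N$ i.i.d.\ uniform on $[0,1]$, independently of the data. Set $S_0(T)=\emptyset$ for all $T$. For $k\ge1$, compute $S_k(T)$ as follows.
\begin{enumerate}
\item[] \underline{Step 1}: Suppose tentatively that unit $k$ is kept, and compute $A=S_{k-1}(T\cup\{k\})$.
\item[] \underline{Step 2}: If
\begin{equation} \label{eq:accept}
V_k\le \frac{q\,p_k(D_k\mid A\cup\{k\}\cup T)}{e_k(D_k)}~,
\end{equation}
then set $S_k(T)=A\cup\{k\}$.
\item[] \underline{Step 3}: Otherwise, discard both $k$ and $A$, and set $S_k(T)=S_{k-1}(T)$.
\end{enumerate}
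The selected subsample is $S=S_N(\emptyset)$.
\end{algorithm}

The algorithm uses only observed data. Indeed, \eqref{eq:accept} involves the outcomes of units before $k$, at the treatments they actually received, and involves the units in $T$ only through their covariates. If both the actual experiment and $p$ are static, it uses no outcomes at all.

Theorem \ref{thm:main} below gives the exact distribution of the result. The key to the proof is that \eqref{eq:accept} fails with conditional probability $1-q$, whatever happened to the first $k-1$ units. A failure thus reveals nothing about those units, and they can be used again in Step 3.

\begin{theorem} \label{thm:main}
Suppose Assumptions \ref{ass:actual}--\ref{ass:overlap} hold. Then, for every $A\subseteq\{1,\ldots,N\}$ and $d_A\in\mathcal D^A$,
\begin{equation} \label{eq:main}
P\{S=A,\ D_A=d_A\mid U^{(N)}\}=q^{|A|}(1-q)^{N-|A|}\,P_A(d_A)~.
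\end{equation}
In other words, $S$ is independent of $U^{(N)}$ and contains each unit independently with probability $q$, and, given $S$ and $U^{(N)}$, the treatments in $S$ are distributed as under the design $p$ run on $S$. For coin flips, this holds with $q=1/2$ for every design $p$.
\end{theorem}

We next restate Theorem \ref{thm:main} for a fixed sample size. For $N\ge2n$, define
\[ \epsilon_{n,N}=P\{\mathrm{Binomial}(N,1/2)<n\}\le\exp\left(-\frac{(N-2n)^2}{2N}\right)~. \]
Fix a set $\mathbf Q$ of distributions, a space of actions, and a loss $L(Q,a)\in[0,1]$. Let $R_n^{\rm coin}$ be the minimax risk over $\mathbf Q$ with $n$ i.i.d.\ units assigned by coin flips. Let $R_n^\ast$ be the minimax risk when the design may be chosen together with the decision rule. Decision rules may be randomized.

\begin{theorem} \label{thm:risk}
Suppose $N\ge2n$ units are drawn i.i.d.\ from $Q$ and assigned by coin flips. For every design $p$, there is a selection rule, not depending on $Q$, that reports failure with probability $\epsilon_{n,N}$ and otherwise returns $n$ of the observations. Given that it does not fail, these observations are distributed exactly as the data from running $p$ on $n$ i.i.d.\ units.

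Hence, for every decision rule based on $p$ and $n$ units, there is a decision rule based on coin flips and $N$ units whose risk is larger by at most $\epsilon_{n,N}$, simultaneously for all $Q$ and all losses with values in $[0,1]$. In particular,
\begin{equation} \label{eq:sandwich}
R_N^{\rm coin}-\epsilon_{n,N}\ \le\ R_n^\ast\ \le\ R_n^{\rm coin}~.
\end{equation}
\end{theorem}

\begin{remark} \label{rem:transfer}
For any $a>0$, a sample of size $N=2n+O(\sqrt{n\log n})$ gives $\epsilon_{n,N}\le n^{-a}$. Nothing is assumed about $\mathbf Q$, which may change with $n$. Every lower bound proved for coin flips therefore holds for all designs once the sample size is doubled. This applies equally to average effects with high-dimensional covariates, to conditional average effects, to the regret of estimated policies and to the power of tests. The theorem does not assert that designs and coin flips perform equally at the \emph{same} sample size.
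\end{remark}

\begin{remark} \label{rem:inference}
Procedures for inference carry over unchanged. When the selection fails, we do not reject, or we report the whole parameter space, so that size and coverage are preserved. For instance, if $p$ is matched pairs, then the results of \cite{BRS} and \cite{BJRSZ} apply to the selected sample as they stand, as do exact randomization tests. The pairs may be formed using baseline covariates that were collected only after assignment, and different matching variables may be used for different outcomes. The choice of $p$ must not depend on the outcomes, except in the ways that \eqref{eq:design} allows. For a convex loss, averaging an estimator over $V^{(N)}$ can only lower its risk.
\end{remark}

\begin{remark} \label{rem:mild}
Milder designs are cheaper. If $p$ never gives either treatment a conditional probability above $\bar p$, then coin flips satisfy Assumption \ref{ass:overlap} with $q=1/(2\bar p)$. For a biased coin with $\bar p=2/3$, three quarters of the units are retained. In the other direction, any experiment whose conditional treatment probabilities are at least $q$ contains every design on a fraction $q$ of its units.
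\end{remark}

\begin{remark} \label{rem:time}
If $p$ does not look at later units, then $S_k(T)$ does not depend on $T$, and Algorithm \ref{algo:main} reduces to the single pass of \cite{LCLW} and \cite{DELL}. In general, each call makes a second recursive call with probability $1-q$, so the expected number of evaluations of $p$ is $O((2-q)^N)$. Exponential cost cannot be avoided for a black-box design. Suppose the covariates are distinct, and form a deterministic design by drawing an independent uniform assignment for every subset of units. A procedure that queries this design on $r$ subsets and then names one of size at least $n$ finds agreement with the coin flips with probability at most $(r+1)2^{-n}$. This observation motivates Section \ref{sec:linear}.
\end{remark}

\section{Optimality of the Factor of Two} \label{sec:sharp}

We first show that no experiment can take the place of coin flips in Theorem \ref{thm:main} with a larger value of $q$.

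\begin{theorem} \label{thm:unique}
Let $\mathcal D$ be any finite set, and suppose the experiment satisfies Assumption \ref{ass:actual}.
\begin{enumerate}[(a)]
\item Suppose that, for every static design $p$, some randomized transformation of the data, not depending on $Q$, has the distribution of the data from running $p$ on a $\mathrm{Binomial}(N,q)$ number of i.i.d.\ units. Then $q\le1/|\mathcal D|$.
\item Suppose that, for every static design $p$, some selection rule satisfies \eqref{eq:main} with $q=1/|\mathcal D|$. Then, given $U^{(N)}$, the treatments are i.i.d.\ and uniform on $\mathcal D$.
\end{enumerate}
\end{theorem}

The proof of part (a) uses designs that give everyone the same treatment. One might hope that a smaller factor suffices for the designs and parameters of practical interest. The next result shows that it does not. We say that a matched pairs design \emph{matches exactly} on a discrete variable if it forms as many pairs as possible from units that share its value. The remaining units are paired arbitrarily, and one unit in each pair is treated at random, independently across pairs.

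\begin{theorem} \label{thm:pairs}
Let $\mathbf Q_K$ consist of the distributions under which $X_i$ is uniform on $\{1,\ldots,K\}$ and $Y_i(d)=\mu_d(X_i)$ for some functions $\mu_0,\mu_1$ with values in $[-1,1]$. For every $c<2$, there are even sample sizes $n=n_K\to\infty$ for which the following statements hold as $K\to\infty$.
\begin{enumerate}[(a)]
\item With $n$ units matched exactly on $X_i$, some estimator satisfies $K^2\sup_{Q\in\mathbf Q_K}E[(\hat\Delta-\Delta(Q))^2]\to0$.
\item With at most $cn$ units assigned by coin flips, $K^2\inf_{\hat\Delta}\sup_{Q\in\mathbf Q_K}E[(\hat\Delta-\Delta(Q))^2]\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The outcomes in Theorem \ref{thm:pairs} are noiseless, but a factor well above one is also needed in the homoskedastic linear model. Let $Z_i=2D_i-1$ and $Y_i=\theta Z_i+X_i'\beta+\epsilon_i$, with $X_i\sim N(0,I_{n-1})$ and $\epsilon_i\sim N(0,1)$ independent. With $n$ units, let $u$ be a unit vector orthogonal to the $n-1$ covariate columns, and assign $Z_i=\mathrm{sign}(u_i)$. The unbiased estimator $u'Y/\|u\|_1$ has variance $E[\|u\|_1^{-2}]=(\pi/2+o(1))/n$, because $u$ may be taken uniform on the sphere. Under coin flips with $N\ge n$ units, let $\Pi$ be the projection onto the orthogonal complement of the covariate columns. The minimax risk for $\theta$ is $E[1/(Z'\Pi Z)]$, which is at least $1/(N-n+1)$ by Jensen's inequality. Coin flips therefore need $N\ge(1+2/\pi-o(1))n$. We do not know the worst-case factor among models with constant effects and homoskedastic errors.
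\end{remark}

Matched pairs violate Assumption \ref{ass:overlap} when they play the role of the actual experiment, since one treatment in each pair determines the other. The next result shows that they have no guarantee of the kind in Theorem \ref{thm:risk}, with any constant factor.

\begin{theorem} \label{thm:reverse}
Fix $\eta\in(0,1/3)$, and let $K=\lceil n^{2-\eta}\rceil$. Let $\mathbf Q_K'$ consist of the distributions under which $X_i=(X_{i1},X_{i2})$ is uniform on $\{1,\ldots,K\}\times\{-1,1\}$ and
\[ Y_i(d)=\mu_d+X_{i2}\,u_d(X_{i1}) \]
for some $\mu_0,\mu_1\in[-1,1]$ and real-valued functions $u_0,u_1$. There is a constant $c>0$ such that the following statements hold for all large $n$.
\begin{enumerate}[(a)]
\item With $n$ units assigned by coin flips, some estimator satisfies $\sup_{Q\in\mathbf Q_K'}E[(\hat\Delta-\Delta(Q))^2]\le\exp(-cn^\eta)$.
\item With an even number $N\le n^{4/3-\eta}$ of units matched exactly on $X_{i1}$, every estimator satisfies $\sup_{Q\in\mathbf Q_K'}E[(\hat\Delta-\Delta(Q))^2]\ge1/(16N)$.
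\end{enumerate}
\end{theorem}

\noindent The model in Theorem \ref{thm:reverse} is special, but it shows that the two stages are not symmetric. Declining to match never costs more than a factor of two in sample size, whereas matching can cost a power of $n$.

\section{Linear Adjustments} \label{sec:linear}

In this section, treatment is assigned by coin flips and we condition on $U^{(N)}$. Define
\[ Z_i=2D_i-1~,\qquad y_i=\frac{Y_i(1)+Y_i(0)}2~,\qquad t_i=\frac{Y_i(1)-Y_i(0)}2~, \]
so that $Y_i=y_i+Z_it_i$. The parameter of interest is $\Delta_N=\frac2N\sum_{1\le i\le N}t_i$. We consider estimators of the form
\begin{equation} \label{eq:adjusted}
\hat\Delta=\frac2N\sum_{1\le j\le N}Z_j(Y_j-\hat m_j)~.
\end{equation}
This is the adjusted-outcome form used by \cite{BJRSZ}. It is exactly unbiased if $\hat m_j$ is computed without the treatment and outcome of unit $j$ \citep{AM,WGB}.

\subsection{Linear Adjustments for General Designs}

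Let $p$ be a static design that treats each unit with probability one half given the covariates. Consider a hypothetical experiment that samples each unit independently with probability one half and runs $p$ on that sample. Let $z_i$ equal $1$, $-1$ or $0$ according to whether unit $i$ is treated, untreated or not sampled. Define
\[ G=E[zz']~,\qquad \hat\Delta^p=\frac4N\sum_{1\le i\le N}z_i(y_i+z_it_i)~. \]
The matrix $G$ depends only on the covariates, and $\hat\Delta^p$ is the Horvitz--Thompson estimator in the hypothetical experiment.

\begin{theorem} \label{thm:linear}
There is an $N\times N$ matrix $\Gamma$, depending only on the covariates, such that
\begin{equation} \label{eq:sdp}
\Gamma_{ii}=1\text{ for all }i\qquad\text{and}\qquad\Gamma\Gamma'\preceq4G~.
\end{equation}
For any such matrix, the estimator \eqref{eq:adjusted} with $\hat m_j=-\sum_{i\ne j}\Gamma_{ij}Y_i$ is unbiased for $\Delta_N$, and
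\[ \var[\hat\Delta]\le\frac4{N^2}\big(4y'Gy+2\|t\|_2^2\big)~,\qquad\text{while}\qquad\var[\hat\Delta^p]=\frac4{N^2}\big(4y'Gy+\|t\|_2^2\big)~. \]
\end{theorem}

\begin{remark}
The term $y'Gy$ is the only one that the design affects, and the adjustment does at least as well on it. The term due to treatment effects is at most doubled. Theorem \ref{thm:main} is used only to show that \eqref{eq:sdp} has a solution. Finding one is a semidefinite feasibility problem, and $G$ can be approximated to any inverse-polynomial accuracy by simulating the design. Algorithm \ref{algo:main} therefore need not be run.
\end{remark}

\subsection{Choosing the Matching Variables after the Experiment}

For matched pairs, the adjustment is explicit and neither term is inflated. Let $N=2n$ with $n$ even. Suppose there are $M$ candidate rules for pairing $n$ units on the basis of their covariates, for instance one for each set of matching variables. Let $\hat\Delta^{(s)}$ be the difference-in-means estimator in the hypothetical experiment that draws $n$ of the $N$ units at random and runs matched pairs with rule $s$. In that experiment, define
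\[ a^{(s)}_{ij}=P\{i\text{ is the partner of }j\mid j\text{ is drawn}\}~,\qquad a^{(s)}_{jj}=0~. \]
These weights depend only on the covariates and can be approximated by simulation. Suppose $\log(2M)\le N$, and let $\delta=(\log(2M)/N)^{1/4}$.

\begin{algorithm} \label{algo:select} \hspace{1cm}
\begin{enumerate}
\item[] \underline{Step 1}: Form a set $B$ by including each unit independently with probability $\delta$.
\item[] \underline{Step 2}: Let $\hat s$ maximize $\sum_{i,j\in B}a^{(s)}_{ij}Y_iY_j$ over $s$. Let $\hat t$ be the point of $[-1,1]$ closest to $\frac1{\delta N}\sum_{i\in B}Z_iY_i$.
\item[] \underline{Step 3}: Compute \eqref{eq:adjusted} with $\hat m_j=0$ for $j\in B$ and $\hat m_j=\sum_ia^{(\hat s)}_{ij}(Y_i-\hat tZ_i)$ for $j\notin B$.
\end{enumerate}
\end{algorithm}

\begin{theorem} \label{thm:select}
Suppose all potential outcomes lie in $[-1,1]$. Then, the estimator in Algorithm \ref{algo:select} is unbiased for $\Delta_N$, and, for a universal constant $C$,
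\begin{equation} \label{eq:oracle}
n\var[\hat\Delta]\le\min_{1\le s\le M}n\var[\hat\Delta^{(s)}]+C\left(\frac{\log(2M)}N\right)^{1/4}~.
\end{equation}
If the units are i.i.d., then $\hat\Delta$ is unbiased for $\Delta(Q)$ and \eqref{eq:oracle} also holds for the unconditional variances. In that case, $\hat\Delta^{(s)}$ is distributed as the difference-in-means estimator in a matched pairs experiment on $n$ i.i.d.\ units.
\end{theorem}

\begin{remark}
With $k$ covariates, we may take one rule for each of the $2^k$ sets of matching variables. The remainder in \eqref{eq:oracle} then vanishes whenever $k=o(n)$, although the search in Step 2 takes time proportional to $M$. The theorem requires neither that paired units be close nor that the conditional means be smooth or sparse. We do not claim that the exponent $1/4$ is optimal.
\end{remark}

\section{Conclusion}

This paper compares the use of covariates in the design of an experiment with their use in its analysis. We show that a coin-flip experiment contains every design on a random half of its units, exactly and for all outcome distributions. No design is therefore worth more than a doubling of the sample, and matched pairs can be worth that much. A researcher who does not know which variables to match on can postpone the choice until the analysis, at a cost that is never larger than this factor and with an estimator that remains exactly unbiased. Our comparison does not cover designs that use the whole sample to decide the order in which outcomes are observed. Whether a constant factor suffices for those designs, and whether optimal matching can be reproduced exactly in polynomial time, are open questions.

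\clearpage
\appendix

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:main}}

We condition on $U^{(N)}$ throughout. Let $\mathcal F_k$ be the $\sigma$-field generated by $(D_i,V_i)_{i\le k}$. By induction on $k$, the set $S_k(T)$ is $\mathcal F_k$-measurable for every $T$. Moreover, $e_k(\cdot)$ is $\mathcal F_{k-1}$-measurable.

\medskip\noindent\underline{Step 1: The acceptance event}

Fix $k\ge1$ and $T\subseteq\{k+1,\ldots,N\}$. Define
\[ \pi(d)=p_k\big(d\mid S_{k-1}(T\cup\{k\})\cup\{k\}\cup T\big)~. \]
This is an $\mathcal F_{k-1}$-measurable probability distribution on $\mathcal D$. Let $\mathcal A$ be the event \eqref{eq:accept}. By Assumption \ref{ass:actual} and the independence of the $V_i$ from the data, given $\mathcal F_{k-1}$, the variable $D_k$ has distribution $e_k$ and $V_k$ is uniform and independent of $D_k$. By Assumption \ref{ass:overlap}, $q\pi(d)\le e_k(d)$. Therefore,
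\begin{equation} \label{eq:acc}
P\{\mathcal A,\ D_k=d\mid\mathcal F_{k-1}\}=q\,\pi(d)
\end{equation}
for every $d$, including those with $e_k(d)=0$. Summing over $d$ gives
\begin{equation} \label{eq:rej}
P\{\mathcal A^c\mid\mathcal F_{k-1}\}=1-q~.
\end{equation}

\noindent\underline{Step 2: Induction}

We claim that, for all $0\le k\le N$, $T\subseteq\{k+1,\ldots,N\}$, $A\subseteq\{1,\ldots,k\}$ and $d_A\in\mathcal D^A$,
\begin{equation} \label{eq:claim}
P\{S_k(T)=A,\ D_A=d_A\}=q^{|A|}(1-q)^{k-|A|}\prod_{i\in A}p_i(d_i\mid A\cup T)~,
\end{equation}
where the factors are evaluated at $D_l=d_l$ and $Y_l=Y_l(d_l)$ for $l\in A$. Both sides equal one when $k=0$. Suppose that \eqref{eq:claim} holds at $k-1$ for every $T\subseteq\{k,\ldots,N\}$.

First, let $k\notin A$. The event on the left of \eqref{eq:claim} is the intersection of $\mathcal A^c$ and $\{S_{k-1}(T)=A,\ D_A=d_A\}$. The second event belongs to $\mathcal F_{k-1}$. By \eqref{eq:rej}, the probability of the intersection is
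\[ (1-q)\,P\{S_{k-1}(T)=A,\ D_A=d_A\}~. \]
The induction hypothesis, applied with $T$, yields \eqref{eq:claim}.

Next, let $k\in A$, and write $A_0=A\setminus\{k\}$. The event on the left of \eqref{eq:claim} is the intersection of $\{\mathcal A,\ D_k=d_k\}$ and $\{S_{k-1}(T\cup\{k\})=A_0,\ D_{A_0}=d_{A_0}\}$. The second event belongs to $\mathcal F_{k-1}$, and on it $\pi(d_k)$ equals the constant $p_k(d_k\mid A\cup T)$. By \eqref{eq:acc}, the probability of the intersection is
\[ q\,p_k(d_k\mid A\cup T)\,P\{S_{k-1}(T\cup\{k\})=A_0,\ D_{A_0}=d_{A_0}\}~. \]
Because $A_0\cup(T\cup\{k\})=A\cup T$, the induction hypothesis, applied with $T\cup\{k\}$, again yields \eqref{eq:claim}.

Taking $k=N$ and $T=\emptyset$ proves \eqref{eq:main}. The remaining statements follow because $P_A(d_A)$ sums to one over $d_A$. \qed

\subsection{Proof of Theorem \ref{thm:risk}}

Define a design $\tilde p$ as follows. On a sample of size $m\ge n$, it runs $p$ on the first $n$ units, ignoring the others, and assigns the others by coin flips. On a smaller sample, it uses coin flips throughout. Apply Algorithm \ref{algo:main} with $\tilde p$ and $q=1/2$. Report failure if $|S|<n$, and otherwise return the first $n$ units of $S$.

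By Theorem \ref{thm:main}, $|S|$ is $\mathrm{Binomial}(N,1/2)$, so the probability of failure is $\epsilon_{n,N}$. The bound on $\epsilon_{n,N}$ is Hoeffding's inequality. Since $S$ is independent of $U^{(N)}$, given $S=A$ the variables $(U_i)_{i\in A}$ are i.i.d.\ from $Q$ and are assigned by $\tilde p$. For each $A$ with $|A|\ge n$, the returned observations therefore have the required distribution.

Given a decision rule for $p$, apply it to the returned observations, and take an arbitrary action after a failure. If the original rule has risk $r$ at $Q$, then the new one has risk at most $(1-\epsilon_{n,N})r+\epsilon_{n,N}$. This proves the first inequality in \eqref{eq:sandwich}. The second holds because coin flips are a design. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

For part (a), let the covariates be constant. Under $Q_\ast$, let all potential outcomes be independent $N(0,1)$. Let $Q_d$ be the same except that $Y_i(d)$ has mean one. Let $N_d$ be the number of units that receive $d$ in the actual experiment. By the chain rule, the Kullback--Leibler divergence of the distribution of the data under $Q_\ast$ from that under $Q_d$ is $E_{Q_\ast}[N_d]/2$. For the design that gives $d$ to all of a $\mathrm{Binomial}(N,q)$ number of units, the divergence is $qN/2$. The data processing inequality gives $E_{Q_\ast}[N_d]\ge qN$. Summing over $d$ yields $N\ge|\mathcal D|qN$.

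For part (b), fix $d^{(N)}\in\mathcal D^N$, and take a design that always assigns $d^{(N)}$ to a sample of size $N$. Applying \eqref{eq:main} with $A=\{1,\ldots,N\}$ gives $P\{D^{(N)}=d^{(N)}\mid U^{(N)}\}\ge|\mathcal D|^{-N}$. These probabilities sum to one over $d^{(N)}$, so equality holds for each of them. \qed

\subsection{Proof of Theorem \ref{thm:pairs}}

Choose $\eta>0$ with $c(1+\eta)<2$, and let $n$ be the smallest even integer that is at least $(1+\eta)K\log K$. Call $(x,d)$ an \emph{empty cell} if no unit has $X_i=x$ and $D_i=d$. Note that $\Delta(Q)=K^{-1}\sum_x(\mu_1(x)-\mu_0(x))$.

For part (a), estimate $\mu_d(x)$ by its observed value if the cell is not empty and by zero otherwise, and substitute in this formula. A value of $x$ shared by at least two units contributes a pair, and hence no empty cell. If $J$ is the number of values taken by at most one unit, then $|\hat\Delta-\Delta(Q)|\le2J/K$. We have
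\[ E[J]\le K(1+n/K)(1-1/K)^{n-1}=O(K^{-\eta}\log K)~. \]
Multinomial counts are negatively associated \citep{JP}, so the indicators that sum to $J$ have nonpositive covariances. Hence $E[J^2]\le E[J]+E[J]^2\to0$.

For part (b), let the $2K$ values $\mu_d(x)$ be independent uniform signs under a prior. The data reveal the values in the nonempty cells and carry no information about the others. The posterior variance of $\Delta(Q)$ is thus the number of empty cells divided by $K^2$. With $N\le cn$ units, the minimax risk multiplied by $K^2$ is therefore at least
\[ 2K\left(1-\frac1{2K}\right)^{cn}=(2+o(1))K^{1-c(1+\eta)/2}\to\infty~. \]
\qed

\subsection{Proof of Theorem \ref{thm:reverse}}

Because $X_{i2}$ has mean zero and is independent of $X_{i1}$, we have $\Delta(Q)=\mu_1-\mu_0$.

\medskip\noindent\underline{Step 1: Coin flips}

Suppose two units receive $d$, share the value of $X_{i1}$ and have opposite values of $X_{i2}$. The average of their outcomes is then $\mu_d$. If such units exist for both treatments, report $\mu_1-\mu_0$, and otherwise report zero. The mean squared error is at most four times the probability of the second case.

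Fix $d$, and take $n$ large enough that $K\ge2n$. Given the earlier units, each of the first $\lfloor n/2\rfloor$ units has probability at least $\frac14\cdot\frac34$ of having $D_i=d$, $X_{i2}=1$ and a value of $X_{i1}$ not seen before. Except with probability $e^{-c'n}$ for some $c'>0$, at least $n/16$ distinct values of $X_{i1}$ arise in this way. Each remaining unit then independently has one of these values, $D_i=d$ and $X_{i2}=-1$ with probability at least $n/(64K)$. The probability that none does is at most $\exp(-n^2/(128K))$. Part (a) follows.

\medskip\noindent\underline{Step 2: Matched pairs}

Let $\mathcal E$ be the event that no three units share a value of $X_{i1}$. Then $P\{\mathcal E^c\}\le N^3/K^2\le n^{-\eta}$, which is at most $1/2$ for large $n$. On $\mathcal E$, any two units that share a value are paired, so no two units share both $X_{i1}$ and $D_i$.

Under a prior, let the values $u_d(x)$ be i.i.d.\ $N(0,1)$, let $\mu_0=0$, and let $\mu_1$ be uniform on $\{0,N^{-1/2}\}$. Given $\mu_1$, $X^{(N)}$ and $D^{(N)}$, the outcomes on $\mathcal E$ are independent $N(\mu_{D_i},1)$. Let $f_0$ and $f_1$ be their densities under the two values of $\mu_1$. Since $N/2$ units are treated, the Kullback--Leibler divergence between these densities is $1/4$. Pinsker's inequality gives $\int\min(f_0,f_1)\ge1/2$. For every estimator, the conditional Bayes risk on $\mathcal E$ is therefore
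\[ \frac12\int\left(\hat\Delta^2f_0+(\hat\Delta-N^{-1/2})^2f_1\right)\ge\frac1{4N}\int\min(f_0,f_1)\ge\frac1{8N}~. \]
Multiplying by $P\{\mathcal E\}\ge1/2$ proves part (b). \qed

\subsection{Proof of Theorem \ref{thm:linear}}

\noindent\underline{Step 1: Existence}

Apply Algorithm \ref{algo:main} to the coin flips, with the design $p$ and $q=1/2$. By Theorem \ref{thm:main}, the vector with entries $Z_iI\{i\in S\}$ has the distribution of $z$, so we may identify the two. Define $\Gamma=2E[zZ']$. It depends only on the covariates because $p$ is static, and $\Gamma_{ii}=2P\{i\in S\}=1$. The variables $Z_1,\ldots,Z_N$ are orthonormal. By Bessel's inequality, for every $v\in\mathbf R^N$,
\[ \|\Gamma'v\|_2^2=4\sum_{1\le j\le N}\big(E[(v'z)Z_j]\big)^2\le4E[(v'z)^2]=4v'Gv~. \]
This proves \eqref{eq:sdp}.

\medskip\noindent\underline{Step 2: Variances}

For any $\Gamma$ satisfying \eqref{eq:sdp}, substituting $Y_i=y_i+Z_it_i$ in \eqref{eq:adjusted} gives
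\[ \frac N2(\hat\Delta-\Delta_N)=\sum_j(\Gamma'y)_jZ_j+\sum_{i\ne j}\Gamma_{ij}t_iZ_iZ_j~. \]
Since $G_{ii}=1/2$, we have $\sum_{j\ne i}\Gamma_{ij}^2\le4G_{ii}-1=1$. Also, $\|\Gamma'y\|_2^2\le4y'Gy$. Lemma \ref{lem:chaos} now gives unbiasedness and the bound on $\var[\hat\Delta]$.

For the hypothetical experiment,
\[ \frac N2(\hat\Delta^p-\Delta_N)=2z'y+\sum_i(2z_i^2-1)t_i~. \]
The variables $2z_i^2-1$ are independent uniform signs determined by the sample, and $z$ has mean zero given the sample. The two terms are therefore uncorrelated, with variances $4y'Gy$ and $\|t\|_2^2$. \qed

\subsection{Proof of Theorem \ref{thm:select}}

\noindent\underline{Step 1: The hypothetical experiments}

Each unit is drawn with probability one half, so $a^{(s)}_{ij}$ is twice the probability that $i$ and $j$ are drawn and paired. The matrix $a^{(s)}$ is therefore symmetric. Its entries are nonnegative, its rows sum to one, and $a^{(s)}_{ij}\le(n-1)/(N-1)\le1/2$. Writing $\Gamma_s=I-a^{(s)}$, it follows that
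\begin{equation} \label{eq:gamma}
0\preceq\Gamma_s\preceq2I~,\qquad\sum_j|\Gamma_{s,ij}|=2~,\qquad\sum_{j\ne i}\Gamma_{s,ij}^2\le\frac12~.
\end{equation}
Let $z$ be the vector of signed assignments in the $s$th hypothetical experiment, with zeros for units not drawn. Then $E[zz']=\Gamma_s/2$ and $\hat\Delta^{(s)}=\frac2n(z'y+\sum_iz_i^2t_i)$. The two terms are uncorrelated, and the second is proportional to the mean of a simple random sample. With $\bar t=N^{-1}\sum_it_i$, we obtain
\begin{equation} \label{eq:bench}
\frac{N^2}4\var[\hat\Delta^{(s)}]=2y'\Gamma_sy+\frac N{N-1}\sum_i(t_i-\bar t)^2~.
\end{equation}

\noindent\underline{Step 2: Conditioning on the selection sample}

Let $\mathcal H$ be the $\sigma$-field generated by $B$ and $(Z_i)_{i\in B}$. Both $\hat s$ and $\hat t$ are $\mathcal H$-measurable. Write $\Gamma=\Gamma_{\hat s}$. Define $\tilde y_i=Y_i-\hat tZ_i$ for $i\in B$ and $\tilde y_i=y_i$ for $i\notin B$. Then,
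\[ \frac N2(\hat\Delta-\Delta_N)=\sum_{j\in B}Z_jy_j+R~,\qquad R=\sum_{j\notin B}(\Gamma\tilde y)_jZ_j+\sum_{i\ne j:\ i,j\notin B}\Gamma_{ij}(t_i-\hat t)Z_iZ_j~. \]
The sum over $B$ is $\mathcal H$-measurable, with mean zero and variance at most $\delta N$. Given $\mathcal H$, the variables $(Z_j)_{j\notin B}$ are independent uniform signs. By Lemma \ref{lem:chaos} and \eqref{eq:gamma}, $E[R\mid\mathcal H]=0$ and
\[ E[R^2\mid\mathcal H]\le\|\Gamma\tilde y\|_2^2+\sum_i(t_i-\hat t)^2\le2\tilde y'\Gamma\tilde y+\sum_i(t_i-\bar t)^2+N(\hat t-\bar t)^2~. \]
In particular, $\hat\Delta$ is unbiased. Since $|y_i|\le1$, $|t_i|\le1$ and $|\tilde y_i|\le2$,
\[ \tilde y'\Gamma\tilde y-y'\Gamma y\le\|\tilde y-y\|_1\,\|\Gamma(\tilde y+y)\|_\infty\le2|B|\cdot6~. \]
Before truncation, $\hat t$ has mean $\bar t\in[-1,1]$ and variance at most $1/(\delta N)$. Hence $NE[(\hat t-\bar t)^2]\le1/\delta\le2\delta N$, where we used $\delta^2\ge\delta^4\ge\log(2)/N$. Collecting these bounds gives
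\begin{equation} \label{eq:collect}
\frac{N^2}4\var[\hat\Delta]\le2E[y'\Gamma_{\hat s}y]+\sum_i(t_i-\bar t)^2+27\delta N~.
\end{equation}

\noindent\underline{Step 3: The selected rule}

Let $w_i=Y_iI\{i\in B\}/\delta$. These variables are independent, with $E[w_i]=y_i$, $|w_i|\le1/\delta$ and $E[w_i^2]\le1/\delta$. The index $\hat s$ maximizes $w'a^{(s)}w$. Therefore,
\[ y'\Gamma_{\hat s}y\le\min_sy'\Gamma_sy+2\max_s\big|w'a^{(s)}w-y'a^{(s)}y\big|~. \]
By Step 1, $w'a^{(s)}w-y'a^{(s)}y$ is four times the average, over the pairings $\mathcal M$ produced by the $s$th hypothetical experiment, of $\sum_{\{i,j\}\in\mathcal M}(w_iw_j-y_iy_j)$. By Lemma \ref{lem:max}, the expectation of the maximum is at most $12\delta N$. Combining this with \eqref{eq:bench} and \eqref{eq:collect} yields
\[ \frac{N^2}4\var[\hat\Delta]\le\frac{N^2}4\min_s\var[\hat\Delta^{(s)}]+75\delta N~, \]
which is \eqref{eq:oracle} with $C=150$.

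Finally, suppose the units are i.i.d. Given $U^{(N)}$, all of the estimators are unbiased for $\Delta_N$. Each unconditional variance is thus the expected conditional variance plus the common term $\var[\Delta_N]$. The conclusion follows because the expectation of a minimum is at most the minimum of the expectations. \qed

\section{Auxiliary Lemmas}

\begin{lemma} \label{lem:chaos}
Let $Z_1,\ldots,Z_m$ be independent uniform signs, let $b,t\in\mathbf R^m$, and let $\Gamma$ be an $m\times m$ matrix. Then, $R=\sum_jb_jZ_j+\sum_{i\ne j}\Gamma_{ij}t_iZ_iZ_j$ has mean zero, and
\[ E[R^2]\le\|b\|_2^2+2\|t\|_2^2\max_i\sum_{j\ne i}\Gamma_{ij}^2~. \]
\end{lemma}

\begin{proof}
The variables $Z_j$ and $Z_iZ_j$, $i<j$, have mean zero and are orthonormal. Hence $E[R^2]=\|b\|_2^2+\sum_{i<j}(\Gamma_{ij}t_i+\Gamma_{ji}t_j)^2$. The bound follows from $(u+v)^2\le2u^2+2v^2$.
\end{proof}

\begin{lemma} \label{lem:max}
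Let $\delta=(\log(2M)/N)^{1/4}\le1$. Let $w_1,\ldots,w_N$ be independent, with means $y_i\in[-1,1]$, $|w_i|\le1/\delta$ and $E[w_i^2]\le1/\delta$. For a collection $\mathcal M$ of disjoint pairs, define $W(\mathcal M)=\sum_{\{i,j\}\in\mathcal M}(w_iw_j-y_iy_j)$. If each of $W_1,\ldots,W_M$ is a nonrandom convex combination of such variables, then $E[\max_s|W_s|]\le3\delta N$.
\end{lemma}

\begin{proof}
The at most $N/2$ terms of $W(\mathcal M)$ are independent and have mean zero. Each is bounded by $2\delta^{-2}$ in absolute value and has variance at most $\delta^{-2}$. Let $\lambda=\delta^3/2$, so that $2\lambda\delta^{-2}\le1$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[ E[\exp(\pm\lambda W(\mathcal M))]\le\exp\left(\frac{\lambda^2N}{2\delta^2}\right)~. \]
By convexity, the same bound holds for each $W_s$. Jensen's inequality then gives
\[ E\Big[\max_s|W_s|\Big]\le\frac{\log(2M)}\lambda+\frac{\lambda N}{2\delta^2}=2\delta N+\frac{\delta N}4~. \qedhere \]
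\end{proof}

\end{document}
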